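\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\id}{\mathrm{id}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\heading}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}
\newcommand{\stmt}[1]{\par\medskip\noindent{\bf #1:} }
\newcommand{\pf}{\par\noindent{\bf Proof:} }
\newcommand{\done}{\hfill$\Box$\par\medskip}
\begin{document}
\title{Fixed point algebras, crossed products and an approximate unit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ng's theorem that an effective coaction of a
compact quantum group on a $C^*$-algebra $B$ has Morita equivalent fixed
point algebra and reduced crossed product. The crossed product lies in
$B\otimes\K(H)$, and effectiveness makes the left inner products of the
natural bimodule supply an approximate unit for this larger algebra.
\end{abstract}

\heading{0. Introduction}

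Ng proved in [5, 2.13] that $B^\epsilon$ and
$B\times_{\epsilon,r}\hat S$ are strongly Morita equivalent whenever
$\epsilon$ is an effective coaction of a compact quantum group $S$ on a
$C^*$-algebra $B$. De Commer and Yamashita [3] later showed that
effectiveness, now usually called freeness, is equivalent to saturation.
The bimodule $X$ is the same in both papers, and the difficulty is to show
that its left inner products span a dense subspace of the crossed product.
Both papers do this by translating $\epsilon(B)(B\otimes1)$ into the
crossed product with a Fourier transform. Here no such translation is
made. We only check that the generators of the crossed product are
compact, in the sense of lying in $B\otimes\K(H)$, and that they map $X$
into itself.

Section 1 contains the elementary lemma on approximate units which shows
that these two checks are enough.

In Section 2, we carry them out and obtain the theorem (Theorem 2.5) in
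one step for all $B$, $\epsilon$ and $S$. Thus $B$ may be non-unital,
$\epsilon$ may have a kernel, and the Haar state need not be faithful. The
section ends with a comparison with earlier proofs and the sources of the
ingredients.

Throughout, $[\,\cdot\,]$ denotes closed linear span, tensor products of
$C^*$-algebras are minimal, and inner products are linear in the second
variable.

\heading{1. Imprimitivity bimodules inside a $C^*$-algebra}

Part (a) of the following lemma is the usual description of a ternary ring
of operators. Part (b) lets us recognise an element of $[XX^*]$ without
approximating it explicitly.

\stmt{Lemma 1.1} Let $X$ be a closed subspace of a $C^*$-algebra $D$ such
that $XX^*X\subseteq X$.

\noindent(a) $[XX^*]$ and $[X^*X]$ are $C^*$-algebras, and $X$ is an
imprimitivity bimodule between them.

\noindent(b) If $[XD]=D$, then every $d\in D$ with $dX\subseteq X$ belongs
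to $[XX^*]$.

\pf (a) Both spaces are self-adjoint. By hypothesis they are closed under
multiplication and $X$ is a bimodule over them. The inner products $xy^*$
and $x^*y$ are full by definition and compatible by associativity, and
both induce the norm of $D$.

(b) Let $(e_i)$ be an approximate unit of $[XX^*]$, consisting of positive
contractions. For $x\in X$,
\[
\|x-e_ix\|^2=\|(1-e_i)xx^*(1-e_i)\|\longrightarrow0 .
\]
Hence $e_id\to d$ for all $d\in[XD]=D$. Taking adjoints, $de_i\to d$ for
all $d\in D$. If $dX\subseteq X$, then every $de_i$ lies in $[XX^*]$, and
therefore so does $d$. \done

\heading{2. The Morita equivalence for effective coactions}

Let $(S,\delta)$ be a compact quantum group. We quote two basic facts of
Woronowicz's theory ([10]; see [4] for an account without separability
assumptions).

\medskip
\noindent(W1) There is a state $\varphi$ on $S$, the Haar state, with
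$(\id\otimes\varphi)\delta(s)=\varphi(s)1=(\varphi\otimes\id)\delta(s)$
for all $s\in S$.

\smallskip
\noindent(W2) The entries of the finite dimensional unitary
corepresentations span a dense subspace of $S$. (These are the unitary
matrices $u$ over $S$ with $\delta(u_{ij})=\sum_k u_{ik}\otimes u_{kj}$.)

\medskip
Let $(H,\pi,\xi)$ be the GNS triple of $\varphi$, let $\K=\K(H)$, and let
$p$ be the projection onto $\mathbb{C}\xi$. The multiplicative unitary $V$
of $S$ ([1, 1.2(4)]) is given by
\[
V(\pi(s)\xi\otimes\zeta)=(\pi\otimes\pi)(\delta(s))(\xi\otimes\zeta)
\qquad(s\in S,\ \zeta\in H).
\]
For $\omega\in\mathcal{L}(H)_*$, put $\rho(\omega)=(\id\otimes\omega)(V)$.
The closure of the set of these operators is $\hat S$. Slicing the
formula for $V$ gives
\begin{equation}\label{rho}
\rho(\omega)\pi(s)\xi=\pi\big((\id\otimes\omega\pi)\delta(s)\big)\xi ,
\end{equation}
where $\omega\pi$ means $\omega\circ\pi$. In particular, by (W1),
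$\rho(\omega)=p$ when $\omega$ is the vector state of $\xi$.

Since $S$ is unital, a coaction of $S$ on a $C^*$-algebra $B$ is a
$*$-homomorphism $\epsilon:B\to B\otimes S$ satisfying
$(\epsilon\otimes\id)\epsilon=(\id\otimes\delta)\epsilon$. We will use no
non-degeneracy condition. The next definition follows [1, Section 7] and
[5, Section 2].

\stmt{Definition 2.1} A coaction $\epsilon$ is called effective if
$[\epsilon(B)(B\otimes1)]=B\otimes S$. The fixed point algebra of a
coaction $\epsilon$ is $B^\epsilon=\{b\in B:\epsilon(b)=b\otimes1\}$. Its
reduced crossed product $B\times_{\epsilon,r}\hat S$ is the
$C^*$-subalgebra of $M(B\otimes\K)$ generated by the elements
\[
g(b,\omega)=(\id\otimes\pi)(\epsilon(b))\,(1\otimes\rho(\omega))
\qquad(b\in B,\ \omega\in\mathcal{L}(H)_*).
\]

We apply Lemma 1.1 with $D=B\otimes\K$. The first thing to check is that
the generators lie in $D$. This is well known, and we include a direct
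proof.

\stmt{Lemma 2.2} Every $\rho(\omega)$ is compact. Consequently, every
$g(b,\omega)$ belongs to $D$.

\pf By (W2), the functionals
$\omega=\langle\pi(u_{ij})^*\xi,\,\cdot\,\pi(v_{mn})^*\xi\rangle$, with
$u$ and $v$ finite dimensional unitary corepresentations, span a dense
subspace of $\mathcal{L}(H)_*$. As $\|\rho(\omega)\|\le\|\omega\|$, it is
enough to treat these. Unitarity of $u$ gives
\[
1\otimes u_{ij}=\sum_k(u_{ki}^*\otimes1)\,\delta(u_{kj}),
\]
and similarly for $v$. Hence, by (W1),
\begin{align*}
(\id\otimes\omega\pi)\delta(s)
&=(\id\otimes\varphi)\big((1\otimes u_{ij})\,\delta(s)\,
(1\otimes v_{mn})^*\big)\\
&=\sum_{k,l}\varphi(u_{kj}\,s\,v_{ln}^*)\;u_{ki}^*v_{lm}.
\end{align*}
By (\ref{rho}), the range of $\rho(\omega)$ lies in the span of the
finitely many vectors $\pi(u_{ki}^*v_{lm})\xi$. The last assertion follows
from $(B\otimes\pi(S))(1\otimes\K)\subseteq D$. \done

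Now define a linear contraction $\Lambda:B\otimes S\to D$ and a closed
subspace $X$ of $D$ by
\[
\Lambda(z)=(\id\otimes\pi)(z)\,(1\otimes p),\qquad
X=[\Lambda(\epsilon(B))].
\]
For $y,z\in B\otimes S$ and $b\in B$, we have
\begin{align}
\Lambda(y)^*\Lambda(z)&=(\id\otimes\varphi)(y^*z)\otimes p,\label{inner}\\
\Lambda(z)(b\otimes p)&=\Lambda(z(b\otimes1)),\label{right}\\
(1\otimes\rho(\omega))\Lambda(z)
&=\Lambda\big((\id\otimes\id\otimes\omega\pi)(\id\otimes\delta)(z)\big).
\label{left}
\end{align}
Indeed, on elementary tensors these follow from $p\pi(s)p=\varphi(s)p$,
from $p^2=p$ and from (\ref{rho}), respectively.

\stmt{Lemma 2.3} For any coaction $\epsilon$:

\noindent(a) $[X^*X]=B^\epsilon\otimes p$ and $XX^*X\subseteq X$;

\noindent(b) $g(a,\omega)X\subseteq X$ for all $a\in B$ and
$\omega\in\mathcal{L}(H)_*$.

\pf (a) Let $E=(\id\otimes\varphi)\epsilon$. The coaction identity and
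(W1) give $\epsilon(E(b))=E(b)\otimes1$, and $E$ is the identity on
$B^\epsilon$. Thus $E(B)=B^\epsilon$. By (\ref{inner}),
$\Lambda(\epsilon(a))^*\Lambda(\epsilon(b))=E(a^*b)\otimes p$, which proves
the first assertion. For $a\in B^\epsilon$, (\ref{right}) gives
$\Lambda(\epsilon(b))(a\otimes p)=\Lambda(\epsilon(ba))$, which proves the
second.

(b) Let $b\in B$ and put $b'=(\id\otimes\omega\pi)\epsilon(b)\in B$. By
(\ref{left}) and the coaction identity,
$(1\otimes\rho(\omega))\Lambda(\epsilon(b))=\Lambda(\epsilon(b'))$.
Therefore $g(a,\omega)\Lambda(\epsilon(b))=\Lambda(\epsilon(ab'))\in X$.
\done

Effectiveness is used only in the next lemma.

\stmt{Lemma 2.4} If $\epsilon$ is effective, then $[XD]=D$.

\pf By (\ref{right}), the closed right ideal $[XD]$ contains
$\Lambda(\epsilon(a)(b\otimes1))$ for all $a,b\in B$. By effectiveness, it
contains $\Lambda(B\otimes S)$. So it contains
\[
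\Lambda(a\otimes s)(b\otimes k)=ab\otimes\pi(s)pk
\qquad(a,b\in B,\ s\in S,\ k\in\K).
\]
These elements span a dense subspace of $D$, because $\xi$ is cyclic.
\done

\stmt{Theorem 2.5} (Ng) Suppose that $\epsilon$ is an effective coaction
of a compact quantum group $S$ on a $C^*$-algebra $B$. Then $X$ implements
a strong Morita equivalence between $B\times_{\epsilon,r}\hat S$ and
$B^\epsilon$.

\pf By Lemmas 2.3(a) and 1.1(a), $X$ is an imprimitivity bimodule between
$[XX^*]$ and $B^\epsilon\otimes p\cong B^\epsilon$. Since $p$ is one of
the $\rho(\omega)$, each $\Lambda(\epsilon(b))$ is a generator of the
crossed product, and so $[XX^*]\subseteq B\times_{\epsilon,r}\hat S$.
Conversely, each generator lies in $D$ (Lemma 2.2) and maps $X$ into $X$
(Lemma 2.3(b)). By Lemmas 2.4 and 1.1(b), it belongs to $[XX^*]$. Hence
$[XX^*]=B\times_{\epsilon,r}\hat S$. \done

\stmt{Remark 2.6} (a) The proof in [5] has two layers. The first consists
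of a non-unital basic construction and some reduction steps. It can be
avoided by realising the bimodule inside the crossed product, as in
[3, Section 2], and we claim no credit for doing so. The second layer is
the proof of fullness, and it survives that change. It consists of
\begin{itemize}
\item commuting $p$ past $\epsilon(b)$, so as to express the left inner
products as Fourier transforms of elements of $(B\otimes1)\epsilon(B)$
([5, 2.6]);
\item proving that the Fourier transforms $(\id\otimes\varphi\cdot s)(V)$
are dense in $\hat S$ ([5, 2.5]);
\item proving, for use in the previous step, that the Haar state is
faithful on $\pi(S)$, by means of its modular property ([5, 2.12]).
\end{itemize}
Lemmas 1.1(b), 2.2 and 2.4 replace all three steps. We never compute a left
inner product, and we use no pentagon equation, antipode, orthogonality
relations or modular theory beyond whatever goes into (W1) and (W2). We do
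not even need to know that $\hat S$ is self-adjoint.

\smallskip
\noindent(b) The approach of [3] (see also [2, Theorem 7.4]) goes through
isotypical components, a Pimsner--Popa type inequality and Galois maps for
several Hilbert module structures. It also yields the converse
implication, from saturation to freeness, which is not part of Ng's
theorem and is not treated here.

\smallskip
\noindent(c) The ingredients above have earlier sources. For compact
groups, the realisation of the fixed point algebra as a corner is due to
Rosenberg [7], the bimodule is the one in Rieffel's definition of a
saturated action (see [6, Section 7.1]), and the inclusion of the crossed
product in $B\otimes\K$ is classical (see [9, Section 3]). The computation
in Lemma 2.2 is the one usually used to prove strong invariance of the
Haar state (compare [2, Section 1]).

The closest relative of our use of $(e_i)$ that we know concerns unital $B$
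and a finite dimensional corepresentation on a space $W$. Freeness then
allows one to write the unit of $\mathcal{L}(W)\otimes B$ as a finite sum
$\sum_k x_kx_k^*$ with invariant vectors $x_k$; see [8, Theorem 3.2 and
Lemma 3.3], where this is traced to [3]. The contribution of the present
note is to use an approximate unit of this kind for the whole regular
corepresentation, where it follows at once from effectiveness, and to
deduce fullness from it by Lemma 1.1(b).

\heading{REFERENCES}

\noindent[1] S. Baaj and G. Skandalis, Unitaires multiplicatifs et
dualit\'e pour les produits crois\'es de $C^*$-alg\`ebres, Ann. Sci.
\'Ecole Norm. Sup. (4) 26 (1993), 425--488.

\noindent[2] K. De Commer, Actions of compact quantum groups, in
Topological Quantum Groups, Banach Center Publ. 111 (2017);
arXiv:1604.00159.

\noindent[3] K. De Commer and M. Yamashita, A construction of finite index
$C^*$-algebra inclusions from free actions of compact quantum groups,
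Publ. RIMS Kyoto Univ. 49 (2013), 709--735; arXiv:1201.4022.

\noindent[4] A. Maes and A. Van Daele, Notes on compact quantum groups,
Nieuw Arch. Wisk. (4) 16 (1998), 73--112.

\noindent[5] C. K. Ng, Morita equivalences between fixed point algebras
and crossed products, arXiv:funct-an/9709002 (1997).

\noindent[6] N. C. Phillips, Equivariant $K$-Theory and Freeness of Group
Actions on $C^*$-Algebras, Lecture Notes in Math. 1274, Springer, 1987.

\noindent[7] J. Rosenberg, Appendix to O. Bratteli's paper on ``Crossed
products of UHF algebras'', Duke Math. J. 46 (1979), 25--26.

\noindent[8] K. Schwieger and S. Wagner, Part III, Free actions of compact
quantum groups on $C^*$-algebras, SIGMA 13 (2017), 062; arXiv:1701.05895.

\noindent[9] C. Wahl, Index theory for actions of compact Lie groups on
$C^*$-algebras, arXiv:0707.3207.

\noindent[10] S. L. Woronowicz, Compact quantum groups, in Sym\'etries
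quantiques (Les Houches, 1995), North-Holland, 1998, 845--884.

\end{document}
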